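\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\cal C}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CM}{{\cal M}}
\newcommand{\CR}{{\cal R}}
\newcommand{\CS}{{\cal S}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\bs}{\backslash}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\scp}[1]{\left\langle #1\right\rangle}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\prf}{\medskip\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}

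\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\pagestyle{myheadings}\markright{A CONVERSE TO SELBERG'S CONJECTURE...}

\title{A converse to Selberg's eigenvalue conjecture\\ for submodular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\newpage
\section{Introduction}

Throughout, $\Ga$ is the modular group $\PSL_2(\Z)$, acting on the upper half
plane $\HH^+$, and $\Delta$ is the non-negative hyperbolic Laplacian. As in
\cite{DH}, subgroups of finite index in $\Ga$ are called \emph{submodular}.
We write $T=\smat1101$. The \emph{level} of a submodular group $\La$ is the
least $N\ge1$ such that all $\Ga$-conjugates of $T^N$ lie in $\La$. This paper
shows that the congruence subgroups can be recognized among all submodular
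groups by their Maa\ss\ forms.

Take a finite dimensional unitary representation $\eta$ of $\Ga$ on a space
$V_\eta$, with $\eta(T)$ of finite order. Denote by $\CM_{\nu,\eta}$ the space of
smooth $u\colon\HH^+\to V_\eta$ with
$$
u(\gamma z)=\eta(\gamma)u(z)\quad(\gamma\in\Ga),\qquad
\int_{\Ga\bs\HH^+}\|u\|^2\,\frac{dx\,dy}{y^2}<\infty,\qquad
\Delta u=\left(\tfrac14-\nu^2\right)u .
$$
There is an orthogonal decomposition
$$
\CM_{\nu,\eta}\ =\ \CS_{\nu,\eta}\oplus\CR_{\nu,\eta}
$$
into \emph{cusp forms} and \emph{residual forms}. The second summand vanishes
unless $\nu$ is real with $0<|\nu|\le\frac12$, and for $\nu=\frac12$ it consists
of constants. We say that $\eta$ \emph{has residual spectrum} if
$\CR_{\nu,\eta}\ne0$ for some $0<\nu<\frac12$. The same words are used for a
submodular group $\La$, whose Maa\ss\ forms are those of the permutation
representation on $\Ga/\La$. A group with residual spectrum has an eigenvalue in
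the interval $(0,\frac14)$.

The Lewis Correspondence \cite{LZ}, in the form given for submodular groups by
Deitmar and Hilgert \cite{DH}, describes $\CS_{\nu,\eta}$ by period functions
and treats all submodular groups alike. Congruence groups are nevertheless
special. They have no residual spectrum (\cite{Iw}, Thm.~11.3), so that every
non-constant Maa\ss\ form is a cusp form. Selberg \cite{Sel} conjectured that
they have no eigenvalue in $(0,\frac14)$ at all, and he gave examples of
noncongruence groups with arbitrarily small positive eigenvalues. We ask whether
such a failure is forced by \emph{every} noncongruence group.

The question should be put to a class of groups that is closed under the basic
operations on modular functions, namely products and substitutions
$f(z)\mapsto f(gz)$ with rational $g$. For $g\in\GL_2^+(\Q)$ put
$\La^g=\Ga\cap g^{-1}\La g$, and call the set of finite intersections of the
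groups $\La^g$ the \emph{Hecke tower} of $\La$. It contains the normal
submodular groups
\begin{equation}\label{core}
\La[m]\ :=\ \bigcap_{g\,\in\,\SL_2(\Z)\smat100m\SL_2(\Z)}\La^g,\qquad m\ge 1 .
\end{equation}
The tower of a congruence group consists of congruence groups.

Our first main result (see Theorem \ref{converse}) answers the question
unconditionally:
\begin{quote}
\emph{A submodular group is a congruence group if and only if no member of its
Hecke tower has residual spectrum.}
\end{quote}
It is enough to test the groups $\La[p^n]$ for one arbitrarily chosen prime $p$.
If $\La$ has level $N$, it is even enough to test the single group $\La[p]$, for
any prime $p\nmid N$ with $p\ge12000\sqrt N$. Consequently, Selberg's conjecture
is false for every family of submodular groups that is stable under
intersections and Hecke conjugation and has a noncongruence member (Corollary
\ref{selberg}). There is a corresponding statement for unitary representations,
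including those with infinite image (Theorem \ref{vector}).

Our second main result (see Theorem \ref{growth}) is a dichotomy in group theory.
The level of $\La[p^n]$ divides $Np^n$. For a congruence group $\La$ the index of
$\La[p^n]$ is at most $(Np^n)^3$. For every other $\La$, and every prime $p$, it
is at least $2^{cp^n}$ for large $n$, with some $c>0$. The first result follows
from this and from a spectral inequality (Theorem \ref{count}), by which a group
of level $w$ without residual spectrum has index at most $\exp(180\,w^{1/3})$.

We compare this with earlier work. Zograf \cite{Zo} showed that a surface with
many cusps relative to its genus has a small eigenvalue. Hide and Thomas
\cite{HT} showed that for each $a>0$ a surface of genus $g$ with more than $g/a$
cusps has at least a fixed multiple of its area of small eigenvalues, the
multiple depending on $a$. Theorem \ref{count} is a statement of this kind. What
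we need from it is a dependence on the level that is better than exponential,
and the information that the eigenfunctions are residual. Its proof uses
positivity in the spirit of Kesten's theorem and its quantitative form for
Ramanujan graphs in \cite{AGV}.

The use of an amalgam and of the congruence subgroup property of $\SL_2(\Z[1/p])$
to compare a noncongruence group with its Hecke conjugates is due to Serre, see
\cite{Th, Ber}. It is close to Ribet's proof of Ihara's lemma \cite{Ri}.
Calegari, Dimitrov and Tang \cite{CDT}, \S4, strengthened this argument for
primes not dividing the level, in their characterization of congruence groups by
bounded denominators. Proposition \ref{ihara} is a variant of these results that
holds for all primes. Our strategy of playing the growth of the noncongruence
part against an analytic upper bound is also taken from \cite{CDT}. There the
noncongruence part gains a fixed factor with each new prime. Here we use all the
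conjugates at one prime and obtain exponential growth.

The eigenfunctions we produce are residual. We do not prove that the tower of a
noncongruence group contains a \emph{cusp} form with eigenvalue below $\frac14$,
nor that the smaller family of groups $\La\cap\Ga(M)$ already has residual
spectrum.

For a noncongruence group $\La$ the argument runs as follows.
$$
\begin{array}{ccc}
\begin{array}{c}\mbox{a simple noncongruence}\\ \mbox{quotient }\psi\end{array}
&\stackrel{\ref{ihara}}{\Longrightarrow}&
\begin{array}{c}\psi\mbox{ has bounded stabilizer}\\ \mbox{in }\SL_2(\Q_p)\end{array}\\[4mm]
&&\Big\Downarrow{\scriptstyle\ref{growth}}\\[4mm]
\La[p^n]\mbox{ has residual spectrum}
&\stackrel{\ref{count}}{\Longleftarrow}&
[\Ga:\La[p^n]]\ge 2^{cp^n}
\end{array}
$$

\section{Residual Maa\ss\ forms}

In this section $\sigma$ is a unitary representation of $\Ga$ of finite
dimension $d$, and $w\ge1$ is an integer with $\sigma(T)^w=1$. Let
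$$
P\ =\ \frac1w\sum_{j=0}^{w-1}\sigma(T^j)
$$
be the orthogonal projection onto the space $V_0$ of $T$-fixed vectors, and put
$n=\dim V_0$. Choose an orthonormal basis $\cal B$ of the finite dimensional
space $\bigoplus_{0<\nu\le1/2}\CR_{\nu,\sigma}$ consisting of eigenfunctions.
Each $u\in\cal B$ has a parameter $\nu_u\in(0,\frac12]$ and a constant term
$$
\int_0^1Pu(x+iy)\,dx\ =\ y^{\frac12-\nu_u}\rho_u,\qquad\rho_u\in V_0 .
$$

Let $\cal D$ be a set of representatives for the non-trivial double cosets in
$\scp T\bs\Ga/\scp T$, and let $c_\gamma\ge1$ be the absolute value of the lower
left entry of $\gamma\in\cal D$. Each integer $c\ge1$ occurs $\varphi(c)$ times,
where $\varphi$ is Euler's function. The scattering matrix is the endomorphism of
$V_0$ given for $\Re s>1$ by
$$
\Phi(s)\ =\ G(s)\sum_{\gamma\in\cal D}c_\gamma^{-2s}\,P\sigma(\gamma)^{-1}P,
\qquad G(s)\ =\ \sqrt\pi\,\frac{\Ga(s-\frac12)}{\Ga(s)} .
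$$
We use the following facts from Selberg's theory (see \cite{Iw}, Chap.~6, for the
scalar case and \cite{Hej, Ven} for the vector valued case).
\begin{itemize}
\item[(S1)] $\Phi$ continues meromorphically to $\C$. It is unitary on the line
$\Re s=\frac12$ and bounded on the set $\frac12\le\Re s\le2$, $|\Im s|\ge1$.
\item[(S2)] The poles of $\Phi$ in $\Re s\ge\frac12$ are the points
$\frac12+\nu_u$. They are simple, and the residue at $\frac12+\nu$ is the map
$v\mapsto\sum_{\nu_u=\nu}\scp{v,\rho_u}\rho_u$.
\end{itemize}
The function $1/G$ is holomorphic in $\Re s>0$ and is $O(|s|^{1/2})$ in the strip
$\frac12\le\Re s\le2$. Moreover,
\begin{equation}\label{gamma}
|G(\tfrac12+it)|^{-1}\le|t|\quad(t\in\R),\qquad
0<G(\tfrac12+\nu)^{-1}\le\nu\quad(\nu>0).
\end{equation}
Indeed, $|G(\frac12+it)|^{-2}=t\tanh(\pi t)/\pi$, and
$\Ga(\frac12+\nu)/\Ga(1+\nu)$ is a decreasing function with value $\sqrt\pi$ at
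$\nu=0$.

Fix $\tau\ge2$ and put
$$
h(s)\ =\ \left(\frac{\sinh\tau(s-\frac12)}{\tau(s-\frac12)}\right)^4,\qquad
k(c)\ =\ \frac1{2\pi i}\int_{\Re s=2}h(s)\,c^{-2s}\,ds .
$$
Moving the contour to $\Re s=\frac12$ gives
$$
k(c)\ =\ \frac1{c\tau}\,b\!\left(\frac{2\log c}\tau\right),
$$
where $b$ is the density of the sum of four independent random variables
uniformly distributed on $[-1,1]$. Thus $0\le b\le\frac13$, the support of $b$ is
$[-4,4]$, and $b\ge\frac1{12}$ on $[-2,2]$. We estimate the Hilbert--Schmidt norm
of the finite sum
\begin{equation}\label{M}
M\ :=\ \sum_{\gamma\in\cal D}k(c_\gamma)\,P\sigma(\gamma)^{-1}P
\ =\ \frac1{2\pi i}\int_{\Re s=2}\frac{h(s)}{G(s)}\,\Phi(s)\,ds
\end{equation}
from both sides.

\begin{lemma}\label{upper}{\rm(Unitarity)}
Let $R$ be the number of $u\in\cal B$ with $\nu_u>1/\tau$. Then
$$
\tr(M^*M)\ \le\ \frac{81\,n}{\tau^4}+R\,e^{4\tau}.
$$
\end{lemma}

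\prf
By (S1) and (S2) we may move the contour in (\ref{M}) to $\Re s=\frac12$. This
gives $M=M_0+M_1+M_2$. Here $M_0$ is the integral over the critical line, and
$M_1$ and $M_2$ are the sums of the operators
$$
v\ \mapsto\ \frac{h(\frac12+\nu_u)}{G(\frac12+\nu_u)}\,\scp{v,\rho_u}\rho_u
$$
over the $u\in\cal B$ with $\nu_u\le1/\tau$ and with $\nu_u>1/\tau$,
respectively. By (S1) and (\ref{gamma}), the operator norm of $M_0$ satisfies
$$
\|M_0\|\ \le\ \frac1{2\pi}\int_\R|t|\min\{1,(\tau t)^{-4}\}\,dt\ =\ \frac1{\pi\tau^2}.
$$

To bound $M_1$, take $v\in V_0$. Define a function $f$ on the standard
fundamental domain by $f(z)=y^{1/2}v$ if $1<y<e^\tau$ and $f(z)=0$ otherwise.
Then $\|f\|^2=\tau\|v\|^2$, and for $\nu_u\le1/\tau$ we have
$$
|\scp{f,u}|\ =\ |\scp{v,\rho_u}|\int_0^\tau e^{-\nu_ux}\,dx\ \ge\ \frac\tau2\,|\scp{v,\rho_u}| .
$$
Bessel's inequality yields
$\sum_{\nu_u\le1/\tau}|\scp{v,\rho_u}|^2\le4\|v\|^2/\tau$. For these $u$ we also
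have $0<h(\frac12+\nu_u)\le(\sinh1)^4<2$. So $M_1$ is positive semi-definite, and
(\ref{gamma}) gives $\|M_1\|\le8/\tau^2$.

It follows that $\|Mv\|\le9\tau^{-2}\|v\|$ for all $v$ in the kernel of $M_2$, a
subspace of codimension at most $R$. On the whole of $V_0$ we have the trivial
bound
$$
\|M\|\ \le\ \sum_{c\le e^{2\tau}}\varphi(c)k(c)\ \le\ e^{2\tau}.
$$
Now compute the trace in an orthonormal basis of $V_0$ that extends one of
$\ker M_2$.
\qed

\begin{lemma}\label{lower}{\rm(Positivity)}
Suppose that $\tr\sigma(\gamma)\ge0$ for all $\gamma\in\Ga$. Then $n\ge d/w$ and
$$
\tr(M^*M)\ \ge\ \frac n{288\,w\tau}.
$$
\end{lemma}

\prf
We have $n=\tr P\ge\frac1w\tr\sigma(1)=d/w$. Next,
$$
\tr(M^*M)\ =\ \sum_{\gamma,\gamma'\in\cal D}k(c_\gamma)k(c_{\gamma'})\,
\frac1{w^2}\sum_{i,j=0}^{w-1}\tr\sigma\bigl(T^i\gamma T^j\gamma'^{-1}\bigr),
$$
and every term is non-negative. Keeping only those with $\gamma=\gamma'$ and
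$j=0$, we get
$$
\tr(M^*M)\ \ge\ \frac nw\sum_{c\ge1}\varphi(c)k(c)^2
\ \ge\ \frac n{144\,w\tau^2}\sum_{c\le e^\tau}\frac{\varphi(c)}{c^2}.
$$
The identity $\frac1m=\sum_{cl=m}\varphi(c)(cl)^{-2}$ shows that
$$
\tau\ \le\ \sum_{m\le e^\tau}\frac1m\ \le\ \zeta(2)\sum_{c\le e^\tau}\frac{\varphi(c)}{c^2}.
$$
Since $\zeta(2)<2$, the claim follows.
\qed

\begin{theorem}\label{count}{\rm(cf.~\cite{HT}, Thm.~1.3)}
Let $\sigma$ be a unitary representation of $\Ga$ of dimension $d$ with
non-negative character and with $\sigma(T)^w=1$. Then
$$
\sum_{\frac1{40}w^{-1/3}<\nu\le\frac12}\dim\CR_{\nu,\sigma}
\ \ge\ d\,\exp\bigl(-180\,w^{1/3}\bigr).
$$
In particular, a submodular group of index $I$ and level dividing $w$ has at
least $I\exp(-180\,w^{1/3})-1$ linearly independent residual forms with
eigenvalues in $(0,\frac14-\frac1{1600}w^{-2/3})$.
\end{theorem}

\prf
Put $v=w^{1/3}\ge1$ and $\tau=40v$. The sum in the statement is the number $R$ of
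Lemma \ref{upper}. As $\tau^3=64000\,w$, the two lemmas give
$$
R\,e^{4\tau}\ \ge\ \frac n{w\tau}\left(\frac1{288}-\frac{81}{64000}\right)
\ \ge\ \frac n{500\,w\tau}\ \ge\ \frac d{20000\,v^7}\ \ge\ d\,e^{-17v}.
$$
Hence $R\ge d\,e^{-177v}$. For the last assertion take the permutation
representation on the cosets. Its character counts fixed points, and its
constant forms make up a space of dimension one.
\qed

\section{Germs of homomorphisms}

In this section and the next we work in $\Ga(1)=\SL_2(\Z)$, and we identify
submodular groups with their preimages. A \emph{congruence subgroup} is a
subgroup of $\Ga(1)$ containing a principal congruence subgroup $\Ga(M)$. For a
prime $p$ put $G_p=\SL_2(\Z[1/p])$, and for $p\nmid M$ let $G_p(M)$ be the kernel
of reduction modulo $M$ in $G_p$. We need five known facts.
\begin{itemize}
\item[(G1)] If $N\mid M$, then $\Ga(N)$ is generated by $\Ga(M)$ and the
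$\Ga(1)$-conjugates of $T^N$ (Wohlfahrt \cite{Wo}; see also \cite{New},
Chap.~VIII).
\item[(G2)] Every subgroup of finite index in $G_p$ contains some $G_p(M)$
(Mennicke \cite{Men}, Serre \cite{SeCSP}).
\item[(G3)] With $\alpha=\diag(p,1)$, the group $G_p(M)$ is the free product of
$\Ga(M)$ and $\alpha^{-1}\Ga(M)\alpha$, amalgamated along their intersection
$\Ga(M)\cap\Ga_0(p)$ (\cite{SeTrees}, \S II.1.4).
\item[(G4)] The Schur multiplier of $\SL_2(\Z/m\Z)$ has order at most two (Beyl
\cite{Beyl}).
\item[(G5)] Every proper open subgroup of $\SL_2(\Q_p)$ is compact (Tits, see
\cite{Pr}), and $\SL_2(\Z_p)$ is a maximal compact subgroup.
\end{itemize}

Let $F$ be a finite group. Consider homomorphisms from congruence subgroups to
$F$, and identify two of them if they agree on some congruence subgroup. The
classes are called \emph{germs}. The group $\GL_2^+(\Q)$ acts on germs from the
right by
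$$
\psi^g(\gamma)\ =\ \psi(g\gamma g^{-1}).
$$
For a prime $\ell$, the germs with values in $\Z/\ell\Z$ form a vector space
$\CH_\ell$ over $\F_\ell$. A homomorphism represents the zero germ if and only if
its kernel is a congruence subgroup.

The next proof is a calculation with Mennicke symbols.

\begin{lemma}\label{global}
A finite dimensional subspace $W\subset\CH_\ell$ that is stable under
$\GL_2^+(\Q)$ is zero.
\end{lemma}

\prf
Represent the elements of $W$ by homomorphisms on a common group $\Ga(N_0)$, and
restrict these to $\Ga(N)$, where $N=4\ell N_0$. Every unipotent element of
$\Ga(N)$ is an $\ell$-th power in $\Ga(N_0)$, so the restrictions vanish on all
unipotent elements.

Let $\psi$ be one of these restrictions. Any coprime pair $(a,c)$ congruent to
$(1,0)$ modulo $N$ is the first column of a matrix $\gamma\in\Ga(N)$, which is
unique up to right multiplication by powers of $T^N$. So we may define
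$\psi[a,c]=\psi(\gamma)$. Left multiplication by unipotent matrices shows that
\begin{equation}\label{symbol}
\psi[a,c]\ =\ \psi[a+Njc,\,c]\ =\ \psi[a,\,c+Nja]\qquad(j\in\Z).
\end{equation}
In particular
\begin{equation}\label{elementary}
\psi[a,\pm N]\ =\ \psi[1,\pm N]\ =\ \psi[1,0]\ =\ 0\qquad\mbox{if }a\equiv1\bmod N^2 .
\end{equation}

Let $q$ be a prime with $q\equiv-1\bmod N(N^2-1)$, and put $\alpha=\diag(q,1)$.
Let $\psi'$ be the chosen representative of the germ $\psi^{\alpha^{-1}}\in W$.
Then
$$
\chi(\gamma)\ :=\ \psi(\gamma)-\psi'(\alpha\gamma\alpha^{-1})
$$
is a homomorphism on $D=\Ga(N)\cap\Ga_0(q)$. It vanishes on a congruence subgroup
and on all unipotent elements of $D$. By (G1) it vanishes on $\Ga(Nq)$. The
quotient $D/\Ga(Nq)$ is the upper triangular subgroup of $\SL_2(\F_q)$, and $T^N$
generates its unipotent radical. Hence $\chi\smat abcd=\kappa(a)$ for a
homomorphism $\kappa\colon\F_q^\times\to\Z/\ell\Z$. Conjugation by $\alpha$
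changes the first column $(a,qN)$ into $(a,N)$. Thus (\ref{elementary}), applied
to $\psi'$, gives
\begin{equation}\label{kappa}
\psi[a,qN]\ =\ \kappa(a)\qquad\mbox{if }a\equiv1\bmod N^2,\ q\nmid a .
\end{equation}

We claim that $\kappa=0$. For odd $\ell$ this holds because
$q\equiv-1\bmod\ell$, so that $\ell\nmid q-1$. For $\ell=2$ take $a=1-N^2$. Since
$a\mid q+1$, the equations (\ref{symbol}) to (\ref{kappa}) give
$\kappa(a)=\psi[a,-N]=0$. Both $q$ and $m=N^2-1$ are congruent to $3$ modulo $4$,
so quadratic reciprocity yields
$$
\left(\frac aq\right)\ =\ -\left(\frac mq\right)\ =\ \left(\frac qm\right)
\ =\ \left(\frac{-1}m\right)\ =\ -1 .
$$
Thus $\kappa$ vanishes on a quadratic non-residue, and the claim follows.

Finally let $\gamma\in\Ga(N^2(N^2-1))$ have first column $(a,c)$. The integer $a$
is prime to $N(N^2-1)$ and to $c/N$. By Dirichlet's theorem there is a prime
$q>|a|$ with $q\equiv-1\bmod N(N^2-1)$ and $q\equiv c/N\bmod a$. For this prime,
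(\ref{symbol}) and (\ref{kappa}) give $\psi(\gamma)=\psi[a,qN]=0$. So $\psi$
represents the zero germ.
\qed

\begin{lemma}\label{local}
Let $p$ and $\ell$ be primes, not necessarily distinct. A germ in $\CH_\ell$ that
is fixed by a subgroup of finite index in $G_p$ is zero.
\end{lemma}

\prf
The germs in question form a subspace of $\CH_\ell$. It is stable under
$\GL_2^+(\Q)$, because this group commensurates $G_p$. By Lemma \ref{global} it
suffices to show that every finite dimensional subspace $W$ of it has
$\dim W\le8$.

By (G2), some $G_p(M_0)$ fixes $W$ pointwise. Since $\alpha=\diag(p,1)$
normalizes $G_p(M_0)$, this group also fixes $W^{\alpha^{-1}}$ pointwise.
Represent bases of these two spaces on a group $\Ga(L)$ with $pM_0\mid L$. As
$\Ga(M_0)$ is finitely generated, we can enlarge $L$ so that all these
representatives are invariant under conjugation by $\Ga(M_0)$. In this way every
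$\psi\in W$ obtains representatives $\psi_0$ on $\Ga(L)$ and $\psi_1$ on
$\alpha^{-1}\Ga(L)\alpha$, depending linearly on $\psi$. Choose a multiple $Mp^k$
of $pL$, with $p\nmid M$, such that $\psi_0=\psi_1$ on $\Ga(Mp^k)$ for all
$\psi\in W$. Let $p^j$ be the exact power of $p$ in $L$, and put
$$
A_0=\Ga(M),\quad B_0=\Ga(Mp^j),\quad A_1=\alpha^{-1}A_0\alpha,\quad
B_1=\alpha^{-1}B_0\alpha .
$$
From now on we restrict $\psi_i$ to $B_i$. It is invariant under $A_i$, and
$\Ga(Mp^k)\subset B_0\cap B_1$.

Both quotients $A_i/B_i$ are isomorphic to $Q=\SL_2(\Z/p^j\Z)$. By the
inflation--restriction sequence, the obstruction to extending $\psi_i$ to $A_i$
is a class in $H^2(Q,\Z/\ell\Z)$ that depends linearly on $\psi$. The
abelianization of $Q$ is cyclic, so this cohomology group has dimension at most
two by (G4). Hence there is a subspace $W'\subset W$ of codimension at most four
on which both $\psi_i$ extend. We choose extensions $\tilde\psi_i$ to $A_i$ that
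depend linearly on $\psi\in W'$.

The difference $\tilde\psi_0-\tilde\psi_1$ is a homomorphism on
$$
(A_0\cap A_1)/\Ga(Mp^k)\ \cong\
\left\{\smat abcd\in\SL_2(\Z/p^k\Z):p\mid c\right\}.
$$
This group is generated by $\smat1101$, $\smat10p1$ and two diagonal matrices. So
the difference vanishes for all $\psi$ in a subspace $W''\subset W'$ of
codimension at most four. For $\psi\in W''$ the homomorphisms $\tilde\psi_0$ and
$\tilde\psi_1$ glue, by (G3), to a homomorphism $G_p(M)\to\Z/\ell\Z$. By (G2) its
kernel contains a congruence subgroup. Thus $W''=0$ and $\dim W\le8$.
\qed

We call a germ with values in $F$ \emph{surjective} if a representative maps
every congruence subgroup in its domain onto $F$. Two germs $\psi,\psi'$ are
\emph{associated} if $\psi'=\beta\circ\psi$ for an automorphism $\beta$ of $F$.

\begin{proposition}\label{ihara}
{\rm(Ihara's lemma for germs; cf.~\cite{Ber} and \cite{CDT}, \S4)}
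Let $F$ be a finite simple group, abelian or not, and let $\psi$ be a surjective
germ with values in $F$. For any prime $p$, the group
$$
\Sigma_p(\psi)\ :=\ \{g\in G_p:\psi^g\mbox{ is associated with }\psi\}
$$
is bounded in $\SL_2(\Q_p)$.
\end{proposition}

\prf
Let $U$ be the domain of a representative of $\psi$. For $\gamma\in U$, the germ
$\psi^\gamma$ is $\psi$ followed by conjugation with $\psi(\gamma)$. So
$\Sigma=\Sigma_p(\psi)$ contains $U$, and its closure in $\SL_2(\Q_p)$ is open.

Assume that $\Sigma$ is unbounded. Then it is dense by (G5). Since
$G_p\cap\SL_2(\Z_p)=\Ga(1)$, we get $G_p=\Sigma\,\Ga(1)$, and so
$[G_p:\Sigma]\le[\Ga(1):U]<\infty$. As $F$ has only finitely many automorphisms,
the stabilizer of $\psi$ itself has finite index in $G_p$. By (G2) it contains
some $G_p(M)$.

For $\gamma\in U\cap\Ga(M)$ it follows that conjugation with $\psi(\gamma)$ is
trivial on $F$. These elements $\psi(\gamma)$ fill out $F$, so $F$ is abelian,
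say $F=\Z/\ell\Z$. Now Lemma \ref{local} shows that $\psi=0$, which contradicts
surjectivity.
\qed

\section{The index in the Hecke tower}

Let $\La$ be a submodular group of level $N$. The double coset in (\ref{core})
consists of the integer matrices of determinant $m$ with coprime entries. It is a
finite union of cosets $\La g$ and is stable under right multiplication by
$\Ga(1)$. Therefore $\La[m]$ is a normal subgroup of finite index.

The level of $\La[m]$ divides $Nm$. To see this, write an element of the double
coset as $g=\gamma\smat ab0d$ with $\gamma\in\Ga(1)$ and $ad=m$. Then
$$
gT^{Nm}g^{-1}\ =\ \gamma\,T^{Na^2}\gamma^{-1}\ \in\ \La .
$$
If $\La$ is a congruence group, then so is $\La[m]$. In that case (G1) shows that
$\La[m]$ contains $\Ga(Nm)$, so its index is at most $(Nm)^3$.

\begin{theorem}\label{growth}{\rm(Exponential growth)}
Let $\La$ be a noncongruence submodular group of level $N$, and let $p$ be a
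prime.
\begin{enumerate}
\item[{\rm(i)}] There is $c=c(\La,p)>0$ such that $[\Ga:\La[p^n]]\ge2^{cp^n}$ for
all large $n$.
\item[{\rm(ii)}] If $p\nmid N$ and $p\ge5$, then $[\Ga:\La[p]]\ge2^{(p-1)/2}$.
\end{enumerate}
\end{theorem}

\prf
Replacing $\La$ by its normal core $\La[1]$ changes neither the level nor the
groups $\La[m]$, so we assume that $\La$ is normal. The finite group
$\Ga(N)/(\La\cap\Ga(N))$ is non-trivial. Choose a simple quotient $F$ of it, and
let $\psi\colon\Ga(N)\to F$ be the quotient map. It vanishes on the conjugates of
$T^N$. By (G1) it maps every $\Ga(M)$ with $N\mid M$ onto $F$, so its germ is
surjective.

Let $g_1,\dots,g_r$ lie in the double coset defining $\La[m]$. Suppose that one
of the following holds:
\begin{enumerate}
\item[(A)] $F$ is abelian and the germs $\psi^{g_i}$ are linearly independent;
\item[(B)] $F$ is non-abelian and no two of the germs $\psi^{g_i}$ are
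associated.
\end{enumerate}
On a small enough congruence subgroup $U$, the homomorphism
$(\psi^{g_1},\dots,\psi^{g_r})\colon U\to F^r$ is defined and is trivial on
$U\cap\La[m]$. It is surjective. In case (A) this is linear algebra. In case (B)
it is Hall's lemma \cite{Hall}: surjections onto a non-abelian simple group with
pairwise distinct kernels are jointly surjective. We conclude that
\begin{equation}\label{independent}
[\Ga:\La[m]]\ \ge\ |F|^r\ \ge\ 2^r .
\end{equation}

(i) For $x\in\Q$ write $T^x=\smat1x01$. By Proposition \ref{ihara} there is
$e\ge0$ such that $T^x\in\Sigma_p(\psi)$ implies $p^ex\in\Z$. Let $n>e$ and
$g=\diag(1,p^n)$. Then $gT^xg^{-1}=T^{x/p^n}$. So for integers $x,x'$, the germs
$\psi^{gT^x}$ and $\psi^{gT^{x'}}$ can be associated only if
$x\equiv x'\bmod p^{n-e}$. If $F$ is non-abelian, (\ref{independent}) therefore
holds with $r=p^{n-e}$.

Let $F=\Z/\ell\Z$, and let $E\subset\CH_\ell$ be the span of the germs
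$\psi^{gT^x}$, $x\in\Z$. The element $T^{Np^n}$ fixes these germs, so $E$ is
finite dimensional, and (\ref{independent}) holds with $r=\dim E$. The order of
$T$ as an automorphism of $E$ is divisible by $p^{n-e}$. Hence $\GL_r(\F_\ell)$
contains an element $t$ of order exactly $p^{n-e}$.

If $\ell=p$, then $t$ is unipotent. Thus $t^{p^i}-1=(t-1)^{p^i}=0$ as soon as
$p^i\ge r$, and so $r>p^{n-e-1}$. If $\ell\ne p$, then $t$ is semisimple and has
an eigenvalue of order $p^{n-e}$. Its degree $f$ over $\F_\ell$ satisfies
$f\le r$ and $p^{n-e}\mid\ell^f-1$. The $p$-adic valuation obeys
$v_p(\ell^f-1)\le v_p(f)+e'$, where $e'$ depends only on $\ell$ and $p$. So
$r\ge p^{n-e-e'}$. This proves (i).

(ii) The group $\Sigma_p(\psi)$ is bounded and contains $\Ga(N)$, which is dense
in $\SL_2(\Z_p)$. By (G5) it is contained in $\SL_2(\Z_p)$, so we may take $e=0$
above. Put $g=\diag(1,p)$. For non-abelian $F$ we obtain (\ref{independent}) with
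$r=p$.

Let $F=\Z/\ell\Z$, and now let $E$ be the span of the germs $\psi^{g\gamma}$,
$\gamma\in\Ga(N)$. The germ $\psi$ is fixed by $\Ga(N)$. Hence $\psi^g$ is fixed
by all elements of $\Ga(N)$ that are lower triangular modulo $p$. So $E$ is a
module for $\Ga(N)/\Ga(Np)\cong\SL_2(\F_p)$, and it is a quotient of the
permutation module on the projective line over $\F_p$. Since $e=0$, the unipotent
element $T^N$ acts non-trivially on $E$.

If $\ell\ne p$, then $T^N$ has an eigenvalue $\zeta\ne1$ with $\zeta^p=1$.
Conjugation with diagonal matrices shows that all $\zeta^{x^2}$,
$x\in\F_p^\times$, are eigenvalues. So $\dim E\ge(p-1)/2$. If $\ell=p$, the
permutation module is the direct sum of the trivial module and the Steinberg
module, which is irreducible of dimension $p$. So $\dim E\ge p$. In both cases
(\ref{independent}) gives the assertion.
\qed

\section{A converse to Selberg's conjecture}

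\begin{theorem}\label{converse}
For a submodular group $\La$ of level $N$ the following are equivalent.
\begin{enumerate}
\item[{\rm(1)}] $\La$ is a congruence group.
\item[{\rm(2)}] No member of the Hecke tower of $\La$ has residual spectrum.
\item[{\rm(3)}] For some prime $p$, none of the groups $\La[p^n]$, $n\ge0$, has
residual spectrum.
\item[{\rm(4)}] For some prime $p\nmid N$ with $p\ge12000\sqrt N$, the group
$\La[p]$ has no residual spectrum.
\end{enumerate}
If these conditions fail, let $p$ be any prime and $I_n=[\Ga:\La[p^n]]$. Then, as
$n\to\infty$, the group $\La[p^n]$ has at least $I_n^{1-o(1)}$ linearly
independent residual forms with eigenvalues in
$(0,\frac14-\frac1{1600}(Np^n)^{-2/3})$.
\end{theorem}

\prf
The Hecke tower of a congruence group consists of congruence groups, and these
have no residual spectrum (\cite{Iw}, Thm.~11.3). So (1) implies (2), which
implies (3) and (4).

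Suppose that $\La$ is not a congruence group, and let $p$ be any prime. The level
of $\La[p^n]$ divides $Np^n$. By Theorem \ref{count}, the number of linearly
independent residual forms of $\La[p^n]$ with eigenvalues in the stated interval
is at least
$$
I_n\exp\bigl(-180\,(Np^n)^{1/3}\bigr)-1 .
$$
By Theorem \ref{growth}(i), $I_n\to\infty$ and $(Np^n)^{1/3}=o(\log I_n)$. This
proves the last assertion, and it shows that (3) fails.

Now let $p\nmid N$ and $p\ge12000\sqrt N$. Then $p^{2/3}\ge524\,N^{1/3}$. Together
with Theorem \ref{growth}(ii) this gives
$$
180\,(Np)^{1/3}\ \le\ \frac{180}{524}\,p\ <\ \frac{p-1}2\log2\ \le\ \log I_1 .
$$
So the lower bound above is positive for $n=1$, and (4) fails.
\qed

\begin{corollary}\label{selberg}
Let $p$ be a prime. Let $\cal F$ be a family of submodular groups that is closed
under finite intersections, and under $\La\mapsto\La^g$ for all integer matrices
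$g$ whose determinant is a power $p^n$, $n\ge0$. If no member of $\cal F$ has a
Laplace eigenvalue in $(0,\frac14)$, then every member of $\cal F$ is a
congruence group.
\end{corollary}

\prf
Together with $\La$, the family contains all $\La[p^n]$. So condition (3) of
Theorem \ref{converse} holds.
\qed

Thus Selberg's conjecture is equivalent to the statement that the congruence
groups form the largest such family.

We finish with the vector valued form of the theorem. Let $\eta$ be a finite
dimensional unitary representation of $\Ga$, let $p$ be a prime, and put
$\alpha=\diag(p,1)$. The \emph{Hecke translate} $\eta^{(p)}$ is the
representation of $\Ga$ induced from the representation
$\gamma\mapsto\eta(\alpha\gamma\alpha^{-1})$ of $\Ga_0(p)$. Let $\CC_p(\eta)$ be
the smallest class of representations that contains $\eta$ and is closed under
isomorphisms, direct sums, tensor products, duals, subrepresentations and Hecke
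translation. If $\eta(T)$ has finite order, the same holds for all members of
this class.

\begin{theorem}\label{vector}
Let $\eta\ne0$ be a finite dimensional unitary representation of $\Ga$ such that
$\eta(T)$ has finite order, and let $p$ be a prime. The kernel of $\eta$ is a
congruence group if and only if
$$
\CM_{\nu,\sigma}\ =\ \CS_{\nu,\sigma}\qquad\mbox{for all }\sigma\in\CC_p(\eta)
\mbox{ and all }\nu\ne\pm\tfrac12 .
$$
\end{theorem}

\prf
Representations with congruence kernel form a class with the stated closure
properties, and they have no residual spectrum. For the converse we distinguish
two cases.

Assume first that $\eta$ has infinite image. Let $K$ be the closure of the image,
let $d=\dim\eta$, and choose $w$ with $\eta(T)^w=1$. Write $\breve\eta$ for the
dual of $\eta$. The trivial representation $\bf1$ occurs in
$\eta\otimes\breve\eta$, so $\CC_p(\eta)$ contains
$$
\sigma_k\ =\ \bigl(({\bf1}\oplus\eta)\otimes({\bf1}\oplus\breve\eta)\bigr)^{\otimes k},
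\qquad k\ge1 .
$$
The character of $\sigma_k$ is $|1+\tr\eta|^{2k}\ge0$, and $\sigma_k(T)^w=1$. By
Theorem \ref{count}, the residual forms of $\sigma_k$, constants included, span a
space of dimension at least $\exp(-180\,w^{1/3})\dim\sigma_k$. The constants
contribute $\dim\sigma_k^\Ga$, and
$$
\frac{\dim\sigma_k^\Ga}{\dim\sigma_k}\ =\
\int_K\left(\frac{|1+\tr x|}{1+d}\right)^{2k}dx .
$$
The integrand tends to zero for $x\ne1$, and the Haar measure of the infinite
compact group $K$ has no atoms. So this ratio tends to zero, and $\sigma_k$ has
residual spectrum for large $k$.

Assume next that the kernel $\La$ of $\eta$ is a noncongruence submodular group.
The kernel of $\eta^{(p)}$ is the normal core of $\La^\alpha$, which is $\La[p]$.
Every matrix in the double coset defining $\La[p^{n+1}]$ is a product of one in
the double coset for $p^n$ and one in the double coset for $p$. Hence
$(\La[p^n])[p]\subset\La[p^{n+1}]$. By induction, the $n$-fold Hecke translate of
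$\eta$ has finite image, and its kernel lies in $\La[p^n]$. By Burnside's
theorem, the tensor powers of a faithful representation of a finite group contain
all its irreducible representations. So the regular representation of
$\Ga/\La[p^n]$ belongs to $\CC_p(\eta)$. For large $n$ it has residual spectrum
by Theorem \ref{converse}.
\qed

\begin{remark}{\rm
For $\eta$ with finite image, the Lewis Correspondence of \cite{DH} parametrizes
the cusp forms of the members of $\CC_p(\eta)$ by period functions. Theorem
\ref{vector} says that these cusp forms exhaust the non-constant Maa\ss\ forms of
the class precisely when $\eta$ is a congruence representation.}
\end{remark}

\end{document}
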